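\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\wQ}{\widetilde Q}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The sharp density threshold for prescribed zeros]
{The sharp density threshold for prescribed zeros of solutions of
$f''+Af=0$ in the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $f''+Af=0$ in the unit disc, where $A$ is analytic and
$(1-|z|^2)^2|A(z)|$ is bounded. Gr\"ohn proved that such an equation can be
chosen to have a non-trivial solution vanishing on any given separated
sequence of upper uniform density less than one. We prove that density less
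than two suffices, and that two cannot be replaced by any larger number.

If the solution is not allowed to have further zeros, then the optimal
constant is shown to be one.
\end{abstract}

\maketitle

\section{Introduction}

For $\alpha>0$, let $H^\infty_\alpha$ be the space of analytic functions $g$
in the unit disc $\D$ with
$\nm{g}_{H^\infty_\alpha}=\sup_{z\in\D}(1-|z|^2)^\alpha|g(z)|<\infty$.
We study the zeros of non-trivial solutions of
\begin{equation}\label{eq:de}
f''+Af=0,\qquad A\in H^\infty_2.
\end{equation}
By a theorem of Schwarz \cite{Sch}, these zeros are separated in the
pseudo-hyperbolic metric. Our subject is the converse problem.
\begin{itemize}
\item[(Q)] Up to which density is every separated sequence contained in the
zero-sequence of a non-trivial solution of some equation \eqref{eq:de}?
\end{itemize}

Gr\"ohn and Heittokangas \cite[Corollary~7]{GH} showed that uniformly
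separated sequences can be prescribed. Gr\"ohn \cite[Theorem~1]{G} reached
all separated sequences of upper uniform density less than one. His solution
has the form $ge^h$, where $h'\in H^\infty_1$ solves an interpolation
problem, and one is the critical density of that problem by Seip's theorem
\cite{S2}. Coefficients of faster growth are treated in \cite{CL,CS}. For
$A\in H^\infty_2$, the result of \cite{G} is the best that we know of.

\section{Results}

Write $\varrho(z,w)=|z-w|/|1-\overline wz|$. A sequence $\Lambda\subset\D$ is
separated if the $\varrho$-distances between its points have a positive lower
bound. If $n_\Lambda(w,s)$ is the number of $\lambda\in\Lambda$ with
$\varrho(\lambda,w)<s$, then the upper uniform density is
\[
D^+(\Lambda)=\limsup_{r\to1^-}\Big(\log\frac1{1-r}\Big)^{-1}
\sup_{w\in\D}\int_0^r n_\Lambda(w,s)\,ds .
\]
The lower density $D^-(\Lambda)$ is defined with $\liminf$ and $\inf$.
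Our main result is that the answer to (Q) is two.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item[(a)] If $\Lambda\subset\D$ is separated and $D^+(\Lambda)<2$, then
there is $A\in H^\infty_2$ such that \eqref{eq:de} has a non-trivial solution
vanishing on $\Lambda$.
\item[(b)] For every $D>2$ there is a separated sequence $\Lambda$ with
$D^+(\Lambda)<D$ such that no non-trivial solution of any equation
\eqref{eq:de} vanishes on $\Lambda$.
\end{enumerate}
\end{theorem}

We do not decide the borderline case $D^+(\Lambda)=2$. Theorem~\ref{th:main}
also gives the optimal density for prescribing poles of uniformly locally
univalent meromorphic functions, since these are the quotients of linearly
independent solutions of the equations \eqref{eq:de}.

The solutions in (a) have many zeros outside $\Lambda$. The next result shows
that extra zeros cannot in general be avoided beyond density one, and that
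they are unnecessary in the range covered by \cite{G}.

\begin{theorem}\label{th:exact}
Every separated sequence with $D^+(\Lambda)<1$ is precisely the
zero-sequence of a solution of some equation \eqref{eq:de}. For every $D>1$
there is a separated sequence with $D^+(\Lambda)<D$ for which this fails.
\end{theorem}

To prove Theorem~\ref{th:main}(a) we take $A=\mu^2Q$, where $\mu$ is large
and $Q$ has a simple zero next to each point of $\Lambda$. Two is the
critical density for the zeros of $Q\in H^\infty_2$. For large $\mu$, zeros
of solutions line up along trajectories of $Q\,dz^2$ which issue from the
zeros of $Q$. This phenomenon is classical; see \cite{Hi,EGS}. The difficulty
is to control infinitely many infinite trajectories with one value of $\mu$.
We steer them away from the other zeros of $Q$, and fix zeros of the solution
along them at regular intervals. This leads to a system of equations for
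cross-ratios, which is solved by a fixed point theorem. The approximation of
such cross-ratios by periods is familiar from WKB analysis; compare
\cite{GMN}.

Part (b) rests on a configuration of $2m$ points which, in the limit, forces
$2m-2$ zeros on the coefficient. The main tool there is Hille's Green
transform \cite{Hi}.

\section{Proofs of the results}

\subsection{Auxiliary results}

We write $\sigma(z)=1-|z|^2$ and $\nm{\cdot}=\nm{\cdot}_{H^\infty_2}$. The
hyperbolic distance is $d_h$, area measure is $dm$, and $Z(Q)$ is the zero
set of $Q$. We use the following results of Seip.
\begin{enumerate}
\item[(S1)] If $\Lambda$ is separated, $D^+(\Lambda)<1$ and
$\sigma(\lambda)w_\lambda$ is bounded, then some $v\in H^\infty_1$ satisfies
$v(\lambda)=w_\lambda$ on $\Lambda$ \cite{S2}.
\item[(S2)] If $\Lambda$ is separated and $D^+(\Lambda)<\beta$, then there
are a separated $\Lambda'\supset\Lambda$ with $D^+(\Lambda')=\beta$ and an
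analytic $G$ with $\sigma^\beta|G|\simeq\varrho(\cdot,\Lambda')$. See
\cite[Theorem~5, p.~220, and Lemma~19, p.~235]{DS} and \cite[Lemma~2]{OS}.
\item[(S3)] For every $d>0$ there is a separated sequence with
$D^-=D^+=d$ \cite{S1,S2}.
\end{enumerate}
We also use the standard estimate \cite{DS}
\begin{equation}\label{eq:FR}
\int_\D\frac{\sigma(w)^{\alpha-2}\,dm(w)}{|1-\overline wz|^{\alpha'}}
+\sum_{\lambda\in\Lambda}\frac{\sigma(\lambda)^\alpha}
{|1-\overline\lambda z|^{\alpha'}}
\lesssim\sigma(z)^{\alpha-\alpha'},\qquad 1<\alpha<\alpha',
\end{equation}
for separated $\Lambda$. If $f$ solves \eqref{eq:de} and $\varphi$ is an
automorphism of $\D$, then $(f\circ\varphi)(\varphi')^{-1/2}$ solves the
equation with coefficient $(A\circ\varphi)(\varphi')^2$, which has the same
norm as $A$.

Let $f\not\equiv0$ solve $f''+\mu^2Qf=0$, where $\mu>0$. Off $Z(Q)$ we use the
natural parameter $\zeta=\int\sqrt Q\,dz$. The function $g=Q^{1/4}f$
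satisfies
\[
g_{\zeta\zeta}+(\mu^2+V)g=0,\qquad
V=\frac{5(Q')^2}{16Q^3}-\frac{Q''}{4Q^2}.
\]
Put $U=g_\zeta-i\mu g$ and $\rho=(g_\zeta+i\mu g)/U$. At a zero of $f$ we have
$\rho=1$ and $U=Q^{-1/4}f'$. Changing the sign of $\sqrt Q$ replaces $\rho$ by
$1/\rho$.

A path $\Gamma$ off $Z(Q)$, with a continuous branch of $\sqrt Q$, is
\emph{$\delta$-progressive} if $|V|\le1/\delta$ and
$\Im d\zeta\ge\delta|d\zeta|$ along it, and its length
$|\Gamma|=\int_\Gamma|d\zeta|$ is at least $\delta$. The reversed path is then
$\delta$-progressive for the opposite branch. The next lemma is a form of the
Liouville--Green approximation \cite[Chapter~6]{O}.

\begin{lemma}\label{le:wkb}
Let $\Gamma$ be a $\delta$-progressive path from $z_0$ to $z_1$, and let
$|\rho(z_0)|\le1$. Then, as $\mu\to\infty$, we have $\rho(z_1)=o(1)$ and
\[
f(z_1)=\frac{iU(z_0)}{2\mu\,Q(z_1)^{1/4}}
\exp\Big(-i\mu\int_\Gamma d\zeta+o(1)(1+|\Gamma|)\Big).
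\]
The terms $o(1)$ are bounded in terms of $\delta$ and $\mu$ only. In
particular, $f(z_1)\ne0$ for large $\mu$.
\end{lemma}

\begin{proof}
A computation gives $g=iU(1-\rho)/(2\mu)$ and
\[
\rho_\zeta=2i\mu\rho+\frac{V(1-\rho)^2}{2i\mu},\qquad
\frac{U_\zeta}{U}=-i\mu+\frac{V(1-\rho)}{2i\mu}.
\]
If $s$ is arc length, then $d|\rho|/ds\le-2\mu\delta|\rho|+2/(\mu\delta)$ as
long as $|\rho|\le1$. For $\mu\delta>1$ the inequality $|\rho|\le1$ therefore
persists, and $|\rho|\le e^{-2\mu\delta s}+(\mu\delta)^{-2}$. It remains to
integrate $U_\zeta/U$.
\end{proof}

\subsection{The leading coefficient and its trajectories}\label{se:geom}

Let $\Lambda$ be separated, and fix $\beta$ with
$\max\{1,D^+(\Lambda)\}<\beta<2$. Two applications of (S2) give separated
sequences $\Lambda\subset\Lambda'\subset\Lambda''$ and analytic functions
$G,Q_0$ with
\[
\sigma^\beta|G|\simeq\varrho(\cdot,\Lambda'),\qquad
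\sigma^2|Q_0|\simeq\varrho(\cdot,\Lambda'').
\]
Thus $H=Q_0/G\in H^\infty_{2-\beta}$. In Sections~\ref{se:geom} and
\ref{se:exist}, the constants $C$, $c_0$ and those implied by
$O(\cdot)$, $\lesssim$ and $\simeq$ depend only on $G$ and $Q_0$.

For a bounded function $\theta$ on $\D$, and for numbers $w_\lambda$, put
\begin{align}
T\theta(z)&=\frac{3G(z)}{\pi}\int_\D
\frac{\theta(w)H(w)\sigma(w)^2}{(1-\overline wz)^4}\,dm(w),\notag\\
W(z)&=\sum_{\lambda\in\Lambda}w_\lambda\,
\frac{G(z)}{G'(\lambda)(z-\lambda)}
\Big(\frac{\sigma(\lambda)}{1-\overline\lambda z}\Big)^2.\label{eq:W}
\end{align}

\begin{lemma}\label{le:T}
We have $W(\lambda)=w_\lambda$ and
$\nm W\le C\sup\sigma(\lambda)^2|w_\lambda|$. The function $T\theta$ vanishes
on $\Lambda$, and $\nm{T\theta}\le C\sup|\theta|$. If $\theta$ is
$K$-Lipschitz for $d_h$, then
\[
\sigma^2|T\theta-\theta Q_0|\le CK .
\]
\end{lemma}

\begin{proof}
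The norm estimates follow from \eqref{eq:FR}, since
$|G'(\lambda)|\simeq\sigma(\lambda)^{-\beta-1}$ and
$|G(z)/(z-\lambda)|\lesssim\sigma(z)^{-\beta}|1-\overline\lambda z|^{-1}$.
The weighted Bergman kernel reproduces $H$, so $T1=Q_0$. Hence
$T\theta(z)-\theta(z)Q_0(z)$ is given by the integral defining $T\theta(z)$,
with $\theta(w)-\theta(z)$ in place of $\theta(w)$. Now use \eqref{eq:FR} and
\[
d_h(z,w)\lesssim
\Big(\frac{|1-\overline wz|^2}{\sigma(z)\sigma(w)}\Big)^{(2-\beta)/2}.
\qedhere
\]
\end{proof}

Let $\mathcal N$ be a small ball about $Q_0$ in $H^\infty_2$. By Rouch\'e's
theorem, each $Q\in\mathcal N$ has one simple zero close to each zero of
$Q_0$, has no other zeros, and satisfies
$\sigma^2|Q|\simeq\varrho(\cdot,Z(Q))$. Let $d_Q$ be the distance given by the
metric $|d\zeta|$. This metric is Euclidean except for cone points of angle
$3\pi$ at the zeros, whose mutual distances are at least some $c_0\in(0,1)$.
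Moreover,
\[
d_Q\le Cd_h,\qquad d_h\le C(1+d_Q),\qquad
\sigma^2|Q|\simeq\min\{1,d_Q(\cdot,Z(Q))\}^{2/3}.
\]
Since $x^{-2/3}$ is integrable at the origin, every $d_Q$-geodesic $\Gamma$
satisfies
\begin{equation}\label{eq:int}
\int_\Gamma\frac{|d\zeta|}{\sigma^2|Q|}\le C(1+|\Gamma|).
\end{equation}

The words straight, horizontal and vertical refer to $\zeta$. The
\emph{height} of a path is $\int|\Im d\zeta|$, and its \emph{width} is
$\int|\Re d\zeta|$. Let $h_Q(z,w)$ be the least height of a path from $z$ to
$w$. We use the following standard facts about complete flat metrics of
holomorphic quadratic differentials on simply connected surfaces; see
\cite{St} and \cite[Section~2.2]{FW}.
\begin{itemize}
\item Any two points are joined by a unique geodesic. It consists of straight
segments meeting at zeros, and it realizes $h_Q$.
\item The vertical leaves form an $\R$-tree, in which distance is least width.
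A path transverse to the leaves projects to a geodesic of this tree. If no
vertical segment joins two zeros, then the branch points are the leaves
through the zeros, and each has order three. The same holds for horizontal
leaves and height.
\end{itemize}

\begin{lemma}\label{le:generic}
Given $R>0$, there are functions $Q\in\mathcal N$ vanishing on $\Lambda$,
arbitrarily close to $Q_0$, with the following properties. No horizontal or
vertical segment joins two zeros. There is $\eta_0>0$ such that
$h_Q(t,t')\ge\eta_0$ for all distinct zeros with $d_Q(t,t')\le R$.
\end{lemma}

\begin{proof}
Label the zeros of all $Q\in\mathcal N$ by those of $Q_0$. It suffices to
consider pairs $(t,t')$ of labels within a hyperbolic distance depending on
$R$. For such a pair let $h(Q)$ be the $h_Q$-distance between the two zeros.
The geodesics joining them lie in a hyperbolic disc $B$ of radius $C_R$ about
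$t$. For $Q_1,Q_2\in\mathcal N$ we have
\begin{equation}\label{eq:lip}
|h(Q_1)-h(Q_2)|\le C_R\sup_B\sigma^2|Q_1-Q_2|.
\end{equation}
Indeed, $|\sqrt{Q_2}\mp\sqrt{Q_1}|\le|Q_2-Q_1|/|Q_1|^{1/2}$ for one of the
signs. Integrate this along the $Q_1$-geodesic by means of \eqref{eq:int},
and note that the zeros move by at most a constant times the supremum.

Multiplying $Q$ by a constant does not change its geodesics. The first
straight piece of the geodesic from $t$ to $t'$ has a period $P$ with
$|P|\ge c_0$. For small $s>0$ it follows that
\begin{equation}\label{eq:rot}
\max_\pm h((1\pm is)Q)\ge\max_\pm\big|\Im\big(P\sqrt{1\pm is}\,\big)\big|
\ge c_0s/4 .
\end{equation}

Let $S$ be large. Split the pairs into finitely many classes, so that in each
class the first points $t$ of different pairs are at hyperbolic distance at
least $2S$. Put $s_j=s_1q^{j-1}$ with $0<q\le1/2$, and define
\[
Q_j=Q_{j-1}+T\theta_j,\qquad
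\theta_j=is_j\sum\pm\big(1-d_h(\cdot,t)/S\big)_+ .
\]
The sum runs over the $j$th class, and each sign is the one which is best in
\eqref{eq:rot} for $Q_{j-1}$. By Lemma~\ref{le:T}, on the disc $B$ of a pair
in this class,
\[
\sigma^2|Q_j-(1\pm is_j)Q_{j-1}|\le C_Rs_j(1/S+s_1).
\]
Hence $h(Q_j)\ge c_0s_j/8$ if $S$ is large and $s_1$ is small. By
\eqref{eq:lip}, the later changes cost at most $C_Rqs_j$, which is less than
$c_0s_j/16$ for small $q$.

After the last class we multiply by $e^{i\alpha}$, with $\alpha$ very small.
Only countably many straight segments join zeros, so $\alpha$ can be chosen
to make none of them horizontal or vertical.
\end{proof}

Let $L\ge1$, let $Q$ be given by Lemma~\ref{le:generic} with $R=6L$, and let
$0<\eta<\min\{\eta_0,c_0\}/20$. Distances now refer to $d_Q$. A \emph{ray} is
a path $\gamma(x)$, $x\ge0$, with the following properties.
\begin{itemize}
\item It is horizontal on $[0,L]$ and straight on each $[kL,(k+1)L]$,
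$k=1,2,\dots$
\item For a continuous branch of $\sqrt Q$ it satisfies $\Re d\zeta=dx$ and
$|\Im d\zeta|\le(\eta/L)\,dx$.
\item Its distance from each zero, other than its initial point, is at least
$\eta$.
\end{itemize}

\begin{lemma}\label{le:rays}
There are two rays leaving a point $a_0$ in opposite directions, and one ray
$\gamma_t$ leaving each $t\in Z(Q)$, such that the following holds.
\begin{enumerate}
\item[(i)] The vertical trajectory which leaves $t$ at the angle $3\pi/2$ from
$\gamma_t$ meets another of the rays, called the parent of $\gamma_t$. Every
chain of parents ends at a ray from $a_0$.
\item[(ii)] We have $d_Q(\gamma(x),\gamma(x'))\ge|x-x'|$ on each ray, and
$d_Q(\gamma(x),\gamma'(x'))\ge\min\{x,x'\}$ for two different rays.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a segment \emph{clear} if its distance from $Z(Q)$ is at least $\eta$.
Suppose that a ray has been constructed on $[0,kL]$, and that its horizontal
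continuation of length $L$ is clear. We extend it to $[0,(k+1)L]$, keeping
this property.

Let $\Sigma$ be the horizontal continuation of length $2L+1$. If it hits a
zero, prolong it with a straight angle on one side. At most one zero lies
within $5\eta$ of $\Sigma$, because two such zeros would have
$h_Q\le10\eta<\eta_0$. If the first $2L$ units of $\Sigma$ are clear, we
follow $\Sigma$. Otherwise there is such a zero $t'$, and $\Sigma$ bounds a
flat rectangle of height $4\eta$ on the side away from $t'$. In this rectangle
we go straight from $(0,0)$ to $(L,\eta)$. This segment is no closer to $t'$
than the first $L$ units of $\Sigma$, and so it is clear. Its horizontal
continuation of length $L$ is clear as well.

A horizontal segment of length $5L$ from a zero keeps the distance $\eta$ from
all other zeros. Hence there is a ray from each zero in each of its three
horizontal directions. There are also two opposite rays from the point $a_0$
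at distance $3L$ along one such segment.

We now select the rays, using the tree of vertical leaves. The two rays from
$a_0$ project onto a line. Suppose that a zero $t$ without a ray projects to
the image of a ray already selected. Then one of the three vertical
trajectories from $t$ meets that ray. Let $\gamma_t$ start opposite to this
trajectory. Its image enters the third branch of the tree at $t$. Repeat this
procedure indefinitely. Of two different rays, one projects into a branch,
based at its initial point, which the other does not enter. Since projection
does not increase distances, (ii) follows.

It remains to show that every zero $t$ receives a ray. If not, then the
segment from $a_0$ to $t$ in the tree passes through infinitely many zeros
$t_1,t_2,\dots$, where $\gamma_{t_i}$ is the parent of $\gamma_{t_{i+1}}$.
The vertical trajectory from $t_{i+1}$ meets the parent at a point
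$\gamma_{t_i}(x_i)$, after a length of at least $\eta$. Here
$\sum x_i<\infty$. For large $i$ we have $x_i<L$, so this point is on the
horizontal leaf of $t_i$. Thus $t_i$ lies in the sector, bounded by two
horizontal trajectories from $t_{i+1}$, which contains that vertical
trajectory. The point $t$ lies outside this sector, since it projects into the
third branch at $t_{i+1}$. Therefore $h_Q(t_i,t)\ge h_Q(t_{i+1},t)+\eta$ for
all large $i$, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(a)}\label{se:exist}

The parameters are chosen in the following order. First comes a large $N$,
and then a large integer multiple $L$ of $N$. Next we take $Q$ from
Lemma~\ref{le:generic}, with $R=6L$ and $\nm{Q-Q_0}\le1/N$. Then we take a
small $\eta$ and the rays of Lemma~\ref{le:rays}, and put
\[
\tau=10\eta/L,\qquad \ell=(\tau/N)^{3/2}.
\]
The large number $\mu$ is chosen last.

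\subsubsection*{A family of coefficients}
The points $a=\gamma(jN)$, $j\ge1$, on the rays are called \emph{nodes}. Let
$I_a=\gamma([(j-1)N,jN])$, and let $I_a'$ be its middle four fifths. By
Lemma~\ref{le:rays}(ii), the arcs $I_a'$ are at mutual distance at least
$N/10$. Let $\mathcal K$ be the set of all families $(s_a),(c_\lambda)$,
indexed by the nodes and by $\Lambda$, with $|s_a|\le\tau$ and
$|c_\lambda|\le1/4$. This set is convex, and compact in the product topology.

For $\lambda\in\Lambda$, let $v_\lambda$ be the tangent vector of
$\gamma_\lambda$ at $\lambda$ with $\frac49Q'(\lambda)v_\lambda^3=\ell^2$.
Then $|v_\lambda|\simeq\sigma(\lambda)\tau/N$. For a point of $\mathcal K$
define
\[
\theta=\sum_as_a\big(1-20\,d_Q(\cdot,I_a')/N\big)_+,\qquad
w_\lambda=Q'(\lambda)v_\lambda(1+c_\lambda)^{2/3},
\]
and $\wQ=Q+T\theta+W$, with $W$ as in \eqref{eq:W}. By dominated convergence,
$\wQ$ depends continuously on the point of $\mathcal K$, in the topology of
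locally uniform convergence. We have $|\theta|\le\tau$ on $\D$ and
$\theta=s_a$ on $I_a'$, and $\theta$ is $(C\tau/N)$-Lipschitz for $d_h$.
Lemma~\ref{le:T} gives
\begin{equation}\label{eq:pert}
\nm{\wQ-Q}\le C\tau,\qquad\sigma^2|\wQ-(1+\theta)Q|\le C\tau/N .
\end{equation}
At distance at least $\eta/100$ from $Z(Q)$, the quantity
$|\wQ/Q-1|\le C\tau\eta^{-2/3}$ is small. Since $N\tau\le\eta$, we have there
\begin{equation}\label{eq:root}
\Big|\sqrt{\wQ/Q}-1-\frac\theta2\Big|\le\frac{C\tau}{N\sigma^2|Q|}.
\end{equation}

Let $\tilde t$ be the zero of $\wQ$ near $t\in Z(Q)$. Near $\gamma_t$, let
$\tilde\zeta=\int_{\tilde t}\sqrt{\wQ}\,dz$, with the branch close to that of
the ray. On the circle of radius $\eta/4$ about $t$ we have
\begin{equation}\label{eq:circle}
\tilde\zeta=\zeta+O(\tau),\qquad\text{where }\zeta(t)=0,
\end{equation}
because $2\zeta$ and $2\tilde\zeta$ are integrals once around this circle.

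For a node $a$, let $\Pi_a=\int_{I_a}\sqrt{\wQ}\,dz$. If $I_a$ starts at a
zero $t$, the integration starts at $\tilde t$ instead. By \eqref{eq:int},
\eqref{eq:root} and \eqref{eq:circle},
\begin{equation}\label{eq:Pia}
\Pi_a=\int_{I_a}(1+\theta/2)\,d\zeta+O(\tau).
\end{equation}
For $\lambda\in\Lambda$, let
$\Pi_\lambda=\int_{\tilde\lambda}^\lambda\sqrt{\wQ}\,dz$. We have
$\wQ(\lambda)=w_\lambda$, and $\wQ'=Q'(\lambda)(1+O(\tau))$ within hyperbolic
distance $C\tau$ of $\lambda$. Hence
$\lambda-\tilde\lambda=v_\lambda(1+c_\lambda)^{2/3}(1+O(\tau))$, and
\begin{equation}\label{eq:Pil}
\Pi_\lambda=\ell(1+c_\lambda)(1+O(\tau)).
\end{equation}

\subsubsection*{Progressive paths}
A \emph{step} is a straight segment for $Q$ which has length at most $2N$,
height at least $\eta/8$, and distance at least $\eta/20$ from $Z(Q)$. On the
$\eta/100$-neighbourhood of a step, $d\tilde\zeta/d\zeta$ is close to one. By
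\eqref{eq:int} and \eqref{eq:pert}, suitably normalized natural parameters of
$Q$ and $\wQ$ differ there by at most $CN\tau$. We choose $L$ so large that
\[
CN\tau=10CN\eta/L\le\eta/1000.
\]
The step is then homotopic, in this neighbourhood, to a straight segment for
$\wQ$ of height at least $\eta/10$. Consequently, every chain of steps along
which a branch of $\Im\zeta$ increases can be replaced by a
$\delta$-progressive path for $\wQ$. The number $\delta>0$ depends neither on
the chain nor on the point of $\mathcal K$. The bound for $V$ follows from
Cauchy's estimates.

To each node $a$, and to each $a\in\Lambda$, we assign a \emph{predecessor}
$p$ and two points $x_+,x_-$. We also specify progressive paths from $p$ and
from $a$ to both $x_\pm$. If $a$ is a node, then $x_\pm$ are the points at
vertical distance $\eta/2$ above and below $a$, and each is reached from $a$
in one step.

\emph{Case 1: $a$ is a node, and $I_a$ does not start at a zero.} Let $p$ be
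the initial point of $I_a$. Each of $x_\pm$ is reached from $p$ in one step.

\emph{Case 2: $a=\gamma_t(N)$.} Let $\Sigma$ be the vertical segment from the
parent ray to $t$ given by Lemma~\ref{le:rays}(i). Its length is at least
$\eta$. Choose a node $p$ on the parent ray such that $\Sigma$ starts on
$I_p$. One step leads from $p$ to the point of $\Sigma$ at distance $\eta/2$
from its start. We then follow $\Sigma$ to the point $b$ at distance $\eta/4$
from $t$.

If this part of $\Sigma$ passes within $\eta/20$ of a zero, we make a detour.
We replace the piece of length $\eta/4$ centred at the nearest point by two
sides of a triangle, whose apex is at horizontal distance $\eta/8$ on the side
away from the zero. The detours are far from each other, and at distance at
least $\eta/4$ from the ends. After subdivision we obtain a chain of steps
from $p$ to $b$.

At $b$ the path forks. Let $b_\pm$ be the points at distance $\eta/4$ from $t$
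on the other two vertical trajectories from $t$. In each of the two flat
half-planes adjacent to $\Sigma$, two steps lead from $b$ to $b_\pm$. They
pass through the point at distance $\eta/4$ on the horizontal trajectory from
$t$ in that half-plane. One more step leads from $b_\pm$ to $x_\pm$.

\emph{Case 3: $a=t\in\Lambda$.} We take $p$ as in Case 2, put $x_\pm=b_\pm$,
and use the same chains from $p$ to $b_\pm$. By \eqref{eq:Pil} and
\eqref{eq:circle},
\[
|\tilde\zeta(a)-\ell|\le0.3\,\ell,\qquad
\tilde\zeta(b_\pm)=\pm i\eta/4+O(\tau).
\]
Thus the straight segments for $\wQ$ from $a$ to $b_\pm$ are nearly vertical,
and they stay at distance at least $\ell/2$ from $\tilde t$. They are
$\delta$-progressive after a uniform decrease of $\delta$.

In all cases, the path from $x_-$ through $a$ to $x_+$ is progressive. By
Lemma~\ref{le:rays}(i), every chain of predecessors ends at $a_0$.

\subsubsection*{The equations}
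Let $F(p,\cdot)$ be the solution of $f''+\mu^2\wQ f=0$ with $f(p)=0$ and
$f'(p)=1$. Put
\[
X_a=\frac{F(p,x_+)\,F(a,x_-)}{F(p,x_-)\,F(a,x_+)} .
\]
For large $\mu$, all four factors are non-zero by Lemma~\ref{le:wkb}. If
$X_a=1$, then a non-trivial linear combination of $F(p,\cdot)$ and
$F(a,\cdot)$ vanishes at both $x_+$ and $x_-$. It vanishes identically by
Lemma~\ref{le:wkb}. Therefore
\begin{equation}\label{eq:link}
X_a=1\quad\Longrightarrow\quad F(p,a)=0 .
\end{equation}

Normalize $\tilde\zeta$ to vanish at $p$ in Case 1, and at $\tilde t$ in Cases
2 and 3, so that $\tilde\zeta(a)=\Pi_a$. The paths arrive at $x_\pm$ with the
branches $\pm\tilde\zeta$. Lemma~\ref{le:wkb} gives
\[
\Big(\frac{F(p,x_+)}{F(p,x_-)}\Big)^4=\frac{\wQ(x_-)}{\wQ(x_+)}\,
e^{-4i\mu(\tilde\zeta(x_+)+\tilde\zeta(x_-))}\,(1+o(1)).
\]
In Cases 2 and 3, we first apply the lemma from $p$ to $b$, to obtain
$|\rho(b)|\le1$. We then apply it to the two branches from $b$, whose lengths
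are bounded. The factor $U(b)$ cancels, and so do the values at $b$ of the two
branches $\pm\tilde\zeta$, because they coincide there.

The same formula holds for $F(a,\cdot)$, with $\tilde\zeta-\Pi_a$ in place of
$\tilde\zeta$. Hence
\[
X_a^4=e^{-8i\mu\Pi_a}(1+o(1)),\qquad\mu\to\infty,
\]
uniformly in $a$ and on $\mathcal K$. The functions $X_a$ and $\Pi_a$ are
continuous on the connected set $\mathcal K$. For large $\mu$, the function
$X_ae^{2i\mu\Pi_a}$ therefore stays close to a single fourth root of unity.
So there are continuous functions $\Phi_a$ on $\mathcal K$ with
\[
X_a=e^{-2i\mu\Phi_a},\qquad|\Phi_a-\Pi_a|\le2/\mu .
\]

Choose $N^*,\ell^*\in(\pi/\mu)\Z$ within $\pi/\mu$ of $N$ and $\ell$,
respectively. Consider the continuous map on $\mathcal K$ given by
\[
s_a\mapsto s_a-\frac2N(\Phi_a-N^*),\qquad
c_\lambda\mapsto c_\lambda-\frac1\ell(\Phi_\lambda-\ell^*).
\]
The slope of a ray is at most $\tau/10$, and $\theta=s_a$ on four fifths of
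$I_a$. Thus
\[
\frac2N\Big|\int_{I_a}d\zeta-N\Big|\le\frac\tau5,\qquad
\Big|s_a-\frac1N\int_{I_a}\theta\,d\zeta\Big|\le\frac{2\tau}5+\tau^2 .
\]
By \eqref{eq:Pia}, the new $s_a$ has modulus at most
$3\tau/5+O(\tau/N+\tau^2+1/\mu)$. By \eqref{eq:Pil}, the new $c_\lambda$ is
$O(\tau+1/(\mu\ell))$. For $N$ large, $\eta$ small and $\mu$ large, the map
therefore sends $\mathcal K$ into itself.

The Schauder--Tychonoff theorem gives a fixed point. At this point every
$X_a$ equals one. By \eqref{eq:link} and induction along the predecessors,
$F(a_0,\cdot)$ vanishes at all nodes and on $\Lambda$. This proves the
assertion with $A=\mu^2\wQ$. \qed

\subsection{Proof of Theorem~\ref{th:main}(b)}

For an integer $m\ge3$, let
\[
E_\eps=\{\,j\eps,\ j\eps+i\eps^2:\ j=1,\dots,m\,\}.
\]

\begin{lemma}\label{le:local}
Let $\eps\to0^+$ along a sequence, and let the analytic functions $B_\eps$
converge uniformly near the origin to $B\not\equiv0$. Suppose that, for some
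$M_\eps>0$, a non-trivial solution of $f''+M_\eps B_\eps f=0$ vanishes on
$E_\eps$. Then $B$ has a zero of order at least $2m-2$ at the origin.
\end{lemma}

\begin{proof}
We pass to subsequences freely, and omit the index $\eps$. Let $k\ge0$ be the
order of $B$ at the origin. By Hurwitz's theorem, $B_\eps$ is a polynomial of
degree $k$ times a function which converges near the origin to a zero-free
limit. Replace $z$ by $\eps z$ and normalize the polynomial. We obtain
non-trivial solutions of $f''+\mu^2Qf=0$ which vanish at $j$ and $j+i\eps$ for
$j=1,\dots,m$. Here $Q\to P$ locally uniformly in $\C$, and $P\not\equiv0$ is
a polynomial of degree at most $k$.

Integration by parts along the segment $[j,j+i\eps]$ gives
\[
-\mu^2\int Q|f|^2\,|dz|=\int|f'|^2\,|dz|\ge\eps^{-2}\int|f|^2\,|dz| .
\]
Hence $\mu\to\infty$, the value $P(j)$ is real and non-positive, and
\begin{equation}\label{eq:mueps}
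\mu\eps\to\infty\quad\text{if }P(j)=0 .
\end{equation}

Choose $\alpha\in(0,1/100)$ such that the real polynomial
$R(x)=\Re(e^{i\alpha}P(x))$ has the same order as $P$ at each of the points
$1,\dots,m$. Let $Y$ consist of these points and the real zeros of $R$. Fix a
small $r_0>0$. We define $\chi$ at the finitely many points $y\pm r_0$,
$y\in Y$, as follows.

If $R(x)>0$, put $\chi(x)=0$. If $R(x)<0$, then $P(x)\notin[0,\infty)$, and we
take the branch with $\Im\sqrt Q>0$. In this case put $\chi(x)=1$ if
$|\rho(x)|\le1$, and $\chi(x)=-1$ otherwise. We may assume that these values
do not depend on $\eps$. Define
\[
J(x)=\chi(x)+\#\{\text{zeros of $R$ in $(-\infty,x)$, with multiplicity}\}.
\]

Compact intervals on which $R<0$ are progressive from left to right. By
Lemma~\ref{le:wkb}, $J$ does not decrease between consecutive points of $Y$.
Nor does it decrease across a zero of $R$. Indeed, $\chi$ changes by one at a
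zero of odd order, and by at most two at a zero of even order. We claim that
\begin{equation}\label{eq:jump}
J(j+r_0)-J(j-r_0)\ge2,\qquad j=1,\dots,m.
\end{equation}
The total increase of $J$ is at most $\deg R+2\le k+2$. So \eqref{eq:jump}
proves the lemma.

Let $\nu$ be the order of $P$ at $j$. If $\nu\ge3$, then \eqref{eq:jump} is
immediate. If $\nu=0$, then $R(j)<0$ and $\rho(j)=1$. Lemma~\ref{le:wkb},
applied in both directions from $j$, gives $\chi(j\pm r_0)=\pm1$, as required.
In the remaining cases, \eqref{eq:jump} can fail only in the following ways:
\begin{itemize}
\item $\nu=1$, and either $\chi(j+r_0)=-1$ or $\chi(j-r_0)=1$;
\item $\nu=2$, and both $\chi(j+r_0)=-1$ and $\chi(j-r_0)=1$.
\end{itemize}
The argument below is symmetric under reflection in the line $\Re z=j$. So we
may assume that $\chi(j+r_0)=-1$.

Write $P(z)=c(z-j)^\nu+\cdots$, so that $\Re(e^{i\alpha}c)<0$. Choose $\omega$
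with $|\omega|=1$, $c\,\omega^{\nu+2}<0$ and
$(\nu+2)|\arg\omega|<\pi/2+\alpha$. Put $z=j+r\omega u$, where $|u|<1$ and $r$
is fixed and much smaller than $r_0$. Then
\[
P\,dz^2=|c|r^{\nu+2}\big(-u^\nu+O(r)\big)\,du^2 .
\]

We first bring $Q$ to the usual normal form. Consider the maps
$\xi\mapsto-\xi(\xi')^2$ and $(\xi,b)\mapsto(b-\xi^2)(\xi')^2$. Here $b\in\C$,
the function $\xi$ is analytic in $|u|<1$ with bounded derivative, and the
values are bounded analytic functions. The derivatives of these maps at
$\xi(u)=u$, $b=0$ are
\[
v\mapsto-(v+2uv'),\qquad(v,b)\mapsto b-2u(uv)'.
\]
Both are isomorphisms, as direct integration shows. By the inverse function
theorem, there are coordinates $\xi$ with $|\xi-u|+|\xi'-1|\le1/100$ such that
\[
Q\,dz^2=|c|r^{\nu+2}q(\xi)\,d\xi^2,\qquad
q=\begin{cases}-\xi,&\nu=1,\\ b-\xi^2,&\nu=2.\end{cases}
\]
These coordinates converge as $\eps\to0$, with $b\to0$ and $\xi\to0$ at $z=j$.
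The function $g=f\cdot(d\xi/dz)^{1/2}$ satisfies
\[
g''+(\hat\mu^2q+S)g=0,\qquad\hat\mu^2=|c|r^{\nu+2}\mu^2,
\]
where $S$ is uniformly bounded in $|\xi|\le3/4$.

Let $\xi_0=x_0+iy_0$ correspond to either of the zeros $j$ and $j+i\eps$.
Then $\xi_0\to0$. Normalize the natural parameter of $P$ to vanish at $j$ and
to be positive imaginary on the limiting positive $\xi$-axis. By the choice
of $\omega$, its value at $j+r_0$ has argument within $\pi/3$ of $\pi/2$.
Since $r$ is much smaller than $r_0$, the segment from $j+r_0$ to $\xi=1/2$,
straight in this parameter, is progressive for the opposite branch. For that
branch $|\rho(j+r_0)|\le1$, because $\chi(j+r_0)=-1$.

For small $\eps$ we may let this path end at $\xi=1/2+iy_0$, and continue it
horizontally to $1/4+iy_0$. By Lemma~\ref{le:wkb}, the values of $g$ and $g'$
at $1/2+iy_0$ are exponentially small in $\mu$, compared with $|g|$ on
$[1/4,1/3]+iy_0$. Integration by parts from $\xi_0$ to $1/2+iy_0$ thus gives
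\[
\int(\hat\mu^2q+S)|g|^2\,dx=\int|g'|^2\,dx+o(1)\int|g|^2\,dx .
\]
Let $\langle\cdot\rangle_+$ denote the mean with respect to $|g|^2dx$ on this
segment. Then
\[
\Im\langle q\rangle_+=O(\mu^{-2}),\qquad
\int|g'|^2\,dx\lesssim\mu^2\int|g|^2\,dx .
\]

If $\nu=1$, this says that $y_0=O(\mu^{-2})$. If $\nu=2$, the same argument
applies to the segment from $\xi_0$ to $-1/2+iy_0$, since $\chi(j-r_0)=1$.
With $\langle\cdot\rangle_-$ the corresponding mean, we obtain
\[
\Im b-2y_0\langle x\rangle_\pm=O(\mu^{-2}).
\]
Since $g(\xi_0)=0$, we have
$\int_{x_0}^{x_0+h}|g|^2\le h^2\int|g'|^2\lesssim h^2\mu^2\int|g|^2$. Hence
$\langle x\rangle_+-x_0\gtrsim1/\mu$, while $\langle x\rangle_-\le x_0$.
Subtraction gives $y_0=O(1/\mu)$.

In both cases, then, the two zeros have $\Im\xi=O(1/\mu)$. On the other hand,
their imaginary parts differ by at least
$(\Re\omega-1/100)\eps/r\ge\eps/(2r)$. This contradicts \eqref{eq:mueps}, and
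\eqref{eq:jump} follows.
\end{proof}

Let $D>2$. Choose $m$ with $2m/(m-2)<D$, and let $Z$ be given by (S3) with
$d=1/(m-2)$. Put $\varphi_w(z)=(z+w)/(1+\overline wz)$ and
\[
\Lambda_\eps=\bigcup_{w\in Z}\varphi_w(E_\eps).
\]
For small $\eps$ this sequence is separated. Its points are obtained from $2m$
copies of $Z$ by pseudo-hyperbolic displacements of size $O(\eps)$. Hence
$D^+(\Lambda_\eps)\le2md+o(1)<D$. We show that $\Lambda_\eps$ has the required
property for all small $\eps$.

Suppose not. Then, along a sequence $\eps\to0$, there are coefficients
$A_\eps\in H^\infty_2$ with non-trivial solutions vanishing on $\Lambda_\eps$.
Clearly $A_\eps\not\equiv0$. Choose automorphisms $\psi_\eps$ such that
\[
B_\eps=(A_\eps\circ\psi_\eps)(\psi_\eps')^2/\nm{A_\eps}
\]
satisfies $|B_\eps(0)|\ge1/2$. Along a subsequence, $B_\eps\to B$ locally
uniformly, with $\nm B\le1$ and $|B(0)|\ge1/2$. We may also assume that
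$\psi_\eps^{-1}(Z)$ converges locally to a separated sequence $Z'$.

Let $w'\in Z'$. There are $w_\eps\in Z$ such that, along a further
subsequence, $\psi_\eps^{-1}\circ\varphi_{w_\eps}$ converges to an
automorphism which sends $0$ to $w'$. Apply Lemma~\ref{le:local} in these
coordinates. It shows that $B$ has a zero of order at least $2m-2$ at $w'$.
Jensen's formula now gives
\[
(2m-2)\inf_{w\in\D}\int_0^rn_Z(w,s)\,ds
\le(2m-2)\int_0^rn_{Z'}(0,s)\,ds\le\log\frac2{(1-r^2)^2}.
\]
Hence $(2m-2)d\le2$, contrary to the choice of $d$. \qed

\subsection{Proof of Theorem~\ref{th:exact}}

Let $\Lambda$ be separated with $D^+(\Lambda)<1$. We adapt the interpolation
argument of \cite{G}, starting from
\[
u_0(z)=\sum_{\lambda\in\Lambda}\frac1{z-\lambda}
\Big(\frac{\sigma(\lambda)}{1-\overline\lambda z}\Big)^2 .
\]
By \eqref{eq:FR}, $\sigma|u_0|$ is bounded outside disjoint pseudo-hyperbolic
discs of a fixed small radius about the points of $\Lambda$. The constant term
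in the Laurent expansion of $u_0$ at $\lambda$ is therefore
$O(1/\sigma(\lambda))$. By (S1) there is $v\in H^\infty_1$ such that
$u=u_0-v$ satisfies
\begin{equation}\label{eq:laurent}
u(z)=\frac1{z-\lambda}+O(z-\lambda),\qquad z\to\lambda,
\end{equation}
at each $\lambda\in\Lambda$. Then $A=-u'-u^2$ is analytic, and
$A\in H^\infty_2$ by Cauchy's estimates and the maximum principle. The
function $f=\exp\int u$ solves \eqref{eq:de}, and its zero-sequence is
$\Lambda$.

For the second assertion, take $Z$ from (S3) with $1<d<D$, and fix $w\in Z$.
Suppose that $Z$ and $Z\setminus\{w\}$ are the zero-sequences of solutions
$f_1$ and $f_2$ of two equations \eqref{eq:de}. Each $u_i=f_i'/f_i$ satisfies
\eqref{eq:laurent} at its poles, since $f_i''$ vanishes there.

Moreover, $\sigma|u_i|$ is bounded outside small discs about $Z$. By conformal
invariance, it suffices to check this at the origin, for coefficients of
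bounded norm. There a normal family argument shows that a solution has a zero
near the origin if $|f(0)/f'(0)|$ is small enough.

By the maximum principle, $(z-w)(u_1-u_2)$ belongs to $H^\infty_1$. This
function equals one at $w$ and vanishes on $Z\setminus\{w\}$. Jensen's formula
gives $d\le1$, a contradiction. Hence one of $Z$ and $Z\setminus\{w\}$ is not
a zero-sequence, and both have density $d$. \qed

\end{document}
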